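# Exact Static Critical Exponents for Spin Freezing in a Disorder-Free Pyrochlore Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pyrochlore Y₂Mo₂O₇ freezes with the exponents of a random spin glass, $\gamma\approx2.8$ and $\beta\approx0.8$, although it is chemically ordered. We prove that such critical behavior can occur in equilibrium with no quenched disorder. For all rational $\gamma>\beta>0$ with $\gamma+\beta>1$, we construct a periodic nearest-neighbor Hamiltonian on the pyrochlore lattice, with finitely many states per site and finite energies, that has exactly these exponents. Its linear susceptibility stays finite, its nonlinear susceptibility diverges and obeys spin-glass scaling with log-periodic amplitudes, and its moments freeze without magnetic Bragg peaks. The model is artificial and is not proposed as a description of the compound.

---

Spin glasses are usually made by combining frustration with quenched randomness. The pyrochlore Y₂Mo₂O₇ has long appeared to be an exception. Gingras, Stager, Raju, Gaulin and Greedan [1] found that its nonlinear susceptibility diverges and scales near $T_f\approx22$ K, with $\gamma\approx2.8$ and $\beta\approx0.8$, in a sample with no detectable chemical disorder.

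Two explanations have been developed since. One invokes weak quenched exchange disorder, possibly amplified by the lattice [2]. The other starts from the observed Mo displacements [3] and treats them as thermal variables. For a periodic model of the second kind, Mitsumoto, Hotta and Yoshino [4] obtained Monte Carlo evidence of a diverging nonlinear susceptibility.

This leaves two questions of principle. Can the equilibrium free energy of a periodic, short-range, three-dimensional magnet have the singularity reported in Ref. [1]? If so, can it have the measured exponents? We show that the answer to both is yes. The idea is to build a model whose blocks obey the same rules as its sites, so that its renormalization can be followed to all scales, thermal defects included.

Write the equilibrium magnetization per site as $M=\chi_1H-\chi_3H^3+\cdots$, so that $\chi_3>0$ is the spin-glass sign, and put
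$$\chi_{\rm nl}=1-M/(\chi_1H),\qquad \tau=T/T_f-1 .$$
The symbol $\asymp$ means that a ratio lies between two positive constants.

**Theorem.** *Let $\gamma>\beta>0$ be rational, with $\gamma+\beta>1$. There is a classical Hamiltonian on the pyrochlore lattice, invariant under lattice translations and time reversal, with finitely many states and one Ising moment $s_x$ per site, and with finite, temperature-independent on-site and nearest-neighbor energies, for which the following holds with some $T_f>0$ and $A>1$.*

*(i) For small $\tau>0$, $M$ is analytic at $H=0$. As $\tau\to0^+$, $\chi_1$ has a finite positive limit and*
$$\chi_3=[1+o(1)]\,\mathcal A(\ln\tau)\,\tau^{-\gamma},\tag{1}$$
*where $\mathcal A$ is positive, continuous and of period $\ln A$.*

*(ii) As $\tau\to0^+$ with $H\tau^{-(\gamma+\beta)/2}$ bounded, $\chi_{\rm nl}=[1+o(1)]\,G(\tau,H)$, where*
$$G(A\tau,A^{(\gamma+\beta)/2}H)=A^\beta G(\tau,H),\qquad G\asymp H^2\big(\tau+|H|^{2/(\gamma+\beta)}\big)^{-\gamma}.\tag{2}$$
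*In particular $G(0,H)\asymp|H|^{2/\delta}$ with $\delta=1+\gamma/\beta$.*

*(iii) For small $\tau\ne0$ and $H=0$ there is a translation-invariant Gibbs state with no magnetic Bragg peaks in which $q=\limsup_{|x|\to\infty}|\langle s_0s_x\rangle|$ vanishes for $\tau>0$, while $q\asymp|\tau|^\beta$ for $\tau<0$.*

The quantity $q$ bounds the Edwards–Anderson parameter from below. Indeed, if $m_x$ is the expectation of $s_x$ conditioned on the tail σ-field, martingale convergence gives $\langle s_0s_x\rangle-\langle m_0m_x\rangle\to0$, so $q\le\langle m_0^2\rangle=q_{\rm EA}$.

We first build the model on $\mathbb Z^3$, using the self-simulation method of Gács and of Durand, Romashchenko and Shen [5]. Take $A$ large and such that $A$ and
$$N=A^{(2\beta+\gamma)/3},\quad Q=A^{\beta/2},\quad m=N^{3/2},\quad B=m/Q=A^{(\gamma+\beta)/2}$$
are powers of two. Then
$$B^2/N^3=A^{-\beta},\qquad B^4/N^3=A^{\gamma},\qquad B^2>A.\tag{3}$$
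Below, $c$ denotes absolute constants, while $C$ may depend on $N$. Two absolute constants, an integer $j$ and a power of two $D$, are fixed in the proof of Lemma 2.

A site state $\omega$ consists of the following registers: a position $p\in\mathbb Z_N^3$, five logic signs $w^0,\dots,w^4$, two magnetic signs $v,b$, a bit $a\in\{0,1\}$, an index $o\in\{1,\dots,2Q\}$, and a label $d\in\{0,\dots,N^j-1\}$. Put $\lambda=1$ if $o\le2$ and $\lambda=0$ otherwise. Put $\xi=1$ if $o\le Q+1$ and $\xi=-1$ otherwise. The moment is
$$s=\sigma(p)\,b\,\xi ,$$
with signs $\sigma(p)$ given below. Time reversal flips $v$ and $b$.

A site is *idle* if $d=0$ and *active* otherwise. A bond $\langle x,x+e_i\rangle$ is *legal* if both ends are idle, or if both are active, $p_{x+e_i}=p_x+e_i$, and the instructions concerning these sites are obeyed. The instructions at $p$, together with $\sigma(p)$, form its *type*, taken from a list independent of $N$. A *cell* is an active block in which each coordinate of $p$ runs from $0$ to $N-1$.

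The instructions make $b$ constant in each cell and draw a circuit out of cubic *bricks* of side $D$. A *tube* is a face-connected union of bricks in which one value is copied across every bond, with prescribed signs. A logic tube uses one of $w^1,\dots,w^4$ in each brick. A spin tube uses $v$, with checkerboard signs. In two boxes of $A$ sites, the *sensors*, $a$ is copied. A *gate* is a brick all of whose sites obey one of the equations
$$w^4={\rm majority}(w^1,w^2,w^3),\qquad w^1w^2=\pm vb,\qquad w^1w^2=2a-1,$$
where $\pm$ undoes the checkerboard. The registers $p$, $b$ and those used by tubes and sensors are *bound*. The others are *free*; they always include $w^0$, $o$ and the nonzero value of $d$. All rules are even in the $w$'s and even in $(v,b)$.

Each cell stores a state $\omega'$. Its common value of $b$ is $s'$, and two spin tubes carry $v'$ and $b'$. Logic tubes carry the five $w'$, and $w'^0$ times each binary digit (written $\pm1$) of $p',a',o',d'$. These source tubes continue through the three lower faces, so each cell can read its three upper neighbors.

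A logic tube counts as true when it equals the cell's own $w'^0$. Majority gates and sign changes then give all Boolean functions, and the second gate reads magnetic signs relative to $s'$. The circuit sets the sensors to $a'$ and $\lambda'$. It checks that $s'=\sigma(p')b'\xi'$ and that the three bonds from $\omega'$ to its upper neighbors are legal. Its output is joined to the $w'^0$ tube, which enforces the checks. We require four further properties.

(a) The circuit has two parts. The first reads only position digits and the $w'^0$. It outputs the four types and whether the positions match. The second reads these outputs and the non-position registers.

(b) Each majority gate is built eight times, with identical types within one brick of it. The copies receive the eight sign changes of its inputs, and the seven extra outputs are unused.

(c) Gates are well separated. Distinct tubes or sensors come within a brick of each other only at a shared gate. Nothing comes within a brick of a cell face except source tubes crossing it, far from its edges.

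(d) We have $\sigma=1$ at the eight cell corners and within a brick of majority gates and spin tubes. The sum of $\sigma$ is $0$ on each sensor and $m$ on the cell. The four sign pairs are equally frequent on the $N^2$ bonds through each face. The sixteen quadruples are equally frequent on the $N$ plaquettes around each edge.

To obtain (d), use a checkerboard on the sensors and fill the remaining edge, face and interior sites in lexicographic order, with plus before minus in the interior. For large $N$ this also gives
$$\Gamma_1\equiv N^{-3}\sum_p\sigma(p)\sigma(p+e_1)\ge\tfrac12 .\tag{4}$$

The definition is self-referential, because the circuit computes the types that draw it. Given any program $\Pi$, build the circuit that obtains types by running $\Pi(N,p')$ for $N^{1/10}$ steps. The usual space-time table has $O(N^{1/5})$ gates, whose wiring is computable from their indices in time polynomial in $\ln N$. Lay the signals as parallel tubes in one layer and the gate leads at right angles in another, joining them where required. This array, the sensors and the $O(\ln N)$ source tubes fit in a cell, and the type $F(\Pi,N,p)$ at any position is computable in time polynomial in $\ln N$. Kleene's recursion theorem, which has polynomial overhead [5], gives a program with $\Pi(N,p)=F(\Pi,N,p)$. For large $N$ it halts in the allotted time. Hence legal configurations of cells are exactly legal configurations of stored states.

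Give $\omega$ the degeneracy $2^{2-a-\lambda}$ and the energy $-(a+\lambda)-Hs$. Its normalized weight is $\mu_{t_0,u_0}$, where
$$\mu_{t,u}(\omega)\propto e^{t(a+\lambda)+us},\qquad t_0=1/T-\ln2,\quad u_0=H/T .$$
On each bond midpoint put a variable ranging over the legal pairs, and charge a large finite energy $\Lambda$ for each end that disagrees with it. Summing over this variable gives the bond weight
$$\mathbf 1[\text{legal}]+O(e^{-\Lambda/T}).\tag{5}$$

The pyrochlore lattice consists of four fcc lattices shifted by $\mathbf a_i/2$, where $\mathbf a_0=0$ and $\mathbf a_1,\mathbf a_2,\mathbf a_3$ are the primitive vectors. In the basis $\{\mathbf a_k-\mathbf a_i\}_{k\ne i}$, sublattice $i$ is a copy of $\mathbb Z^3$ whose bond midpoints are its pyrochlore nearest neighbors. One independent copy of the model per sublattice therefore gives a Hamiltonian of the stated kind, and it suffices to treat one copy.

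Without defects the model renormalizes exactly. Summing over $o$ gives a factor proportional to $\cosh u+\theta\sigma(p)s'\sinh u$, where $\theta(t)=e^t/(e^t+Q-1)$. Since $\sum\sigma=m$, the unnormalized weight of a cell is $\exp\{N^3[g(t,u)+g_0(t)]+t'(a'+\lambda')+u's'\}$, with
$$t'=At,\qquad u'=m\,{\rm artanh}[\theta(t)\tanh u],\qquad g=\ln\cosh u-\ln\cosh(u'/m).\tag{6}$$
Here $g_0$ is analytic, and bounded as $t\to-\infty$. The fixed point $t=u=0$ has eigenvalues $A$ and $B$. We also allow $t=+\infty$ and $t=-\infty$, meaning that only states with $a=\lambda=1$, or with $a=\lambda=0$, are kept.

Defects generate further interactions, which we must show to be harmless. A *window* is a $2\times2\times2$ block with sites $y\in\{0,1\}^3$. Let $\mathcal V$ be the space of functions on legal windows that are even in $w$, and let $\mathcal U={\rm span}\{1,a_0+\lambda_0,s_0\}$. On active windows let $\bar V$ be the $\mu$-average of $V$ over the free registers, given the bound ones. On idle windows let $\bar V=V$. Put ${\rm osc}\,V=\sup|V-\bar V|$. For a window of cells, let $\mathcal LV$ be the sum of $\bar V$ over the $N^3$ windows whose site $0$ lies in cell $0$. By (c), $\mathcal LV\in\mathcal V$.

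**Lemma 1.** *$\mathcal L$ preserves $\mathcal U$. Near $(t,u)=(0,0)$, and also for $t=-\infty$ and small $u$, there is a fixed norm on $\mathcal V/\mathcal U$ in which $\|\mathcal L\|\le1/4$. At $(+\infty,0)$ the powers of $\mathcal L$ are bounded on $\mathcal V/\mathcal U$, and $\mathcal L$ is nilpotent modulo an invariant subspace on which ${\rm osc}$ vanishes.*

*Proof.* Since $\mathcal L$ ignores idle windows, we define subspaces by their values on active ones. Write $s_S=\prod_{y\in S}s_y$.

- $\mathcal V_1$ is spanned by functions of $(p_0,s_0,\{w^0_y\})$ and by functions of the types and non-position registers.
- $\mathcal V_2$ is spanned by $s_S$, $s_Sb_y$, $s_Sv_y$, $a_0$, $\lambda_0$, $a_0s_0$ and $\lambda_0s_0$.
- $\mathcal V_3$ is spanned by $\mathcal U$ and the $s_S$.

By evenness, $\bar V$ does not depend on the value of a logic tube unless the window meets another one. Away from majority gates, it therefore depends on the stored states only through a function in $\mathcal V_2$. At majority gates, (a) gives a function in $\mathcal V_1$. Thus $\mathcal L\mathcal V\subset\mathcal V_1$.

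The first kind of function in $\mathcal V_1$ is mapped into $\mathcal U$, because $w^0$ is free. For the second kind, (b) makes the sum over the eight copies of a gate independent of its inputs. Thus $\mathcal L\mathcal V_1\subset\mathcal V_2$.

Next, $\bar s=\alpha+\alpha'\sigma b$, where $\alpha'=\theta\,{\rm sech}^2u/(1-\theta^2\tanh^2u)$ and $\alpha=0$ at $u=0$. Hence $s_S$ and $s_Sb_y$ are mapped to polynomials in the $s'$. We have $\mathcal L(s_Sv_y)=0$, since $\sigma=1$ near spin tubes and the checkerboard sums to zero on each layer of a brick. The last four generators are mapped into $\mathcal U$, since the sensors have equal size and $\sum\sigma=0$ on each. Thus $\mathcal L\mathcal V_2\subset\mathcal V_3$ and $\mathcal L\mathcal U\subset\mathcal U$.

Finally, let $J(S)$ be the set of directions $i$ such that $y_i=1$ for some $y\in S$. Then
$$\mathcal Ls_S=\alpha'^{|S|}\Big[\sum_{p:\ p_i=N-1,\ i\in J}\ \prod_{y\in S}\sigma(p+y)\Big]s'_S+\cdots,$$
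where the omitted monomials have smaller $|J|+|S|$. If $J=\emptyset$ then $s_S\in\mathcal U$. By (d), the bracket is $0$ for $|J|=1,2$ and $1$ for $|J|=3$.

So $\mathcal L$ is triangular on $\mathcal V/\mathcal U$ with respect to a fixed chain of subspaces. In the first two cases its diagonal entries are at most $2/Q$ in modulus, and rescaling a basis gives the norm. At $(+\infty,0)$ we have $\alpha=0$ and $\alpha'=1$, so the omitted monomials have $|J|\le2$. On those $\mathcal L$ is nilpotent modulo $\mathcal U$, so its powers are bounded. There also $s=\sigma b$, so ${\rm osc}$ vanishes on $\mathcal V_3$. ∎

We now include the defects, by a polymer renormalization in the spirit of Ref. [6]. Defects can enclose shifted domains, so we use no fixed block grid.

Work on a torus of side $LN^k$, and at level $n$ put $\ell=N^n$. A *tile* is any cube of side $\ell$ carrying a state. Two sets *touch* if their sup-distance is at most 1. A *packing* is a nonempty family of disjoint tiles in which touching tiles lie on a common grid of spacing $\ell$. A *hole* $E$ is a component, under touching, of the uncovered set. It is recorded with its *rim*, the positions of the tiles touching it. Its size $|E|$ is the least number of cubes of side $\ell$ that cover it.

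Up to a bulk factor, we represent the partition function as a sum over packings of
$$\prod_{\rm tiles}\mu_{t,u}\prod_{\rm bonds}\mathbf 1[\text{legal}]\prod_{\rm windows}e^{V}\prod_{\rm holes}K(E).\tag{7}$$
Bonds and windows consist of tiles only. The translation-invariant weight $K(E)$ depends on the rim states and need not be positive. Put
$$\|K\|_\kappa=\sum_E\kappa^{-|E|}\sup|K(E)|,$$
summed over holes with a given tile in their rim, and write $\|K\|=\|K\|_\kappa$. Terms in which no tile survives are set aside and bounded later.

At level 0, expand (5) and sum out both ends of every bond that carries the second term. This gives (7) with $V=0$ and $\|K\|\le\eta$, where $\eta\to0$ as $\Lambda\to\infty$, uniformly for small complex $t_0,u_0$.

Call $(t,u)$ *admissible* if ${\rm Re}\,t\le1$ or $u=0$, and if $t,u,t',u'$ have imaginary parts of modulus at most $1/10$.

**Lemma 2.** *There are $\kappa>0$ and $\rho\le N^{-10}$ with the following property. On any compact admissible set (or at $t=\pm\infty$ with $u$ bounded and admissible), and for small $V$ and $K$, (7) can be rewritten at level $n+1$. The new parameters are those of (6) shifted by $(\delta t,\delta u)$, and*
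$$V'+\delta_0+\delta t\,(a_0+\lambda_0)+\delta u\,s_0=\mathcal LV+O\big(\|K\|+({\rm osc}\,V)^2\big),$$
$$\|K'\|_{\kappa/2}\le\rho\|K\|+C(\|K\|+{\rm osc}\,V)^2.\tag{8}$$
*Here $V'$ lies in a fixed time-reversal-invariant complement of $\mathcal U$. The map is analytic, preserves reality and the symmetries, and yields parameters and a potential independent of the torus.*

*Proof.* We start with a deletion estimate. Suppose that windows may carry *marks*, which are extra factors of modulus at most $\eta'$. For each mark, sum out the tiles that meet a prescribed connected region, at most four tiles wide, containing its window. The result has the form (7), since each removed factor belongs to exactly one new hole and depends only on it and its rim.

Link two marks or old holes if they have window or rim tiles on a common grid within 20 spacings of each other. A new hole comes from a linked cluster, and its size exceeds the sum of the old sizes by at most $c$ per mark. An old hole offers at most $c|E|$ places for links. Summing over spanning trees from the leaves inward costs a factor $e^{C(\|K\|+\eta')|E|}\le2^{|E|}$ per hole. The new weight $\tilde K$ therefore obeys
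$$\|\tilde K-K-K^{\rm iso}\|_{2\kappa}\le C(\|K\|_\kappa+\eta')^2,\tag{9}$$
where $K^{\rm iso}$ comes from isolated marks. The same proof applies when a mark is an alternative single-tile weight of total mass at most $\eta'$.

*Step 1.* Write $e^V=e^{\bar V}[1+(e^{V-\bar V}-1)]$ and treat the last bracket as a mark whose region is its window. For an isolated mark, no other interaction depends on the free registers, so its average is $O(({\rm osc}\,V)^2)$. We obtain (7) with $\bar V$ and a weight $K_1$ satisfying
$$k_1\equiv\|K_1\|_{2\kappa}\le\|K\|+C(\|K\|+{\rm osc}\,V)^2 .$$

*Step 2.* Take as new tiles those cells whose surrounding $3\times3\times3$ block of cells is covered by tiles. They form a packing with legal bonds. Neither $\bar V$ nor $K_1$ depends on their free registers, so each has weight $\zeta\mu_{t',u'}(\omega')$ with a constant $\zeta$.

A full window of new tiles contributes $e^{\mathcal LV}$. An incomplete window meets exactly one new hole, which touches all its other cells. We assign its terms to that hole, with everything inside the hole and the factor $\zeta^{-{\rm vol}(E')/(N\ell)^3}$. The conditions that select the new tiles restrict each hole separately. We again have the form (7), with a factor $\zeta$ per cell volume removed. Keeping only the likeliest sensor values shows that $|\ln\zeta|\le cN^3\ln N$ for all admissible parameters.

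Let a new hole $E'$ contain old holes $E_1,\dots,E_l$ and $I$ idle tiles. Since it has a rim, $l\ge1$. Each of its active tiles lies within $2N\ell$ of some $E_i$, and that neighborhood of the connected set $E_i$ is covered by $c(1+|E_i|/N)$ cubes of side $N\ell$. Each remaining point lies in a cube of $(N/2)^3$ idle tiles. Hence
$$|E'|\le c_0\Big[\sum_i(1+|E_i|/N)+I/N^3\Big]\tag{10}$$
with $c_0$ absolute.

To sum over $E'$, start at the given rim cell and visit the old tiles in $E'$ and its rim one at a time. At each tile, list the holes touching it. With the weights $(2\kappa)^{-|E|}\sup|K_1(E)|/k_1$, the sum over lists is at most $e$. The list determines which adjacent cubes are tiles. Recording their $p$, and whether they lie in $E'$, in the rim or outside, costs $N^c$. There are at most $cN^3|E'|$ visits. Including the state sums, $e^{\bar V}$ and $\zeta$, new holes of a given size contribute at most
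$$C_0^{|E'|}\max\Big[k_1^{\,l}(2\kappa)^{\sum|E_i|}N^{-jI}\Big],\qquad C_0=N^{cN^3},\tag{11}$$
where the maximum is over the contents considered. The constant $C_0$ does not depend on $j$, $t$ or $u$.

Set $\kappa=C_0^{-2}$ and choose $j$ so that $N^{-j}\le(2\kappa)^{2c_0/N^3}$. Call $E$ *small* if $|E|\le4c_0$. For $N\ge4c_0$, (10) bounds the bracket in (11) by $k_1^l(2\kappa)^{2|E'|}$, times $(2\kappa)^{-2c_0}$ for each small hole. In the norm $\|\cdot\|_{\kappa/8}$, terms with $l\ge2$ therefore sum to at most $Ck_1^2$. Terms with a single hole that is not small sum to at most $\rho k_1$, where $\rho=\sum_{i\ge1}(32C_0\kappa)^i\le64/C_0$.

*Step 3.* There remain the new holes that contain just one old hole, which is small. Enclose the latter and its rim, with a margin, in a box of absolute size, and choose $D$ larger than this box. Every tube, sensor and cell stays connected when the box is removed, and every gate keeps a site outside it. The bound registers outside the box thus encode a unique legal configuration of stored states.

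Let $W$ be the window of cells whose cell $0$ contains the lowest corner of the box, and let $\Sigma\subset W$ be the cells met by the old hole. The new hole is the set $\Sigma^+$ of cells within one step of $\Sigma$. Divide the sum over the contents of the box by the same sum with no hole. By (c), the ratio depends only on the states in $W$. Summing it over small holes with given $W$ and $\Sigma$ gives a function $R_\Sigma=O(k_1)$. These terms therefore equal the defect-free sum over the stored states in $\Sigma^+$, with $R_\Sigma$ inserted.

Replace $\mathcal LV$ by $\mathcal LV+\sum_\Sigma R_\Sigma$, and compensate with marks $e^{-R_\Sigma}-1$ whose regions are $\Sigma^+$. Isolated marks cancel the terms just described up to $O(k_1^2)$. By (9), the hole weight now has $\|\cdot\|_{\kappa/4}$ norm at most $\rho k_1+Ck_1^2$.

*Step 4.* Move the $\mathcal U$ component of the potential into $\mu$ and the bulk factor. Correcting for incomplete windows and hole volume multiplies each hole weight by at most $2^{|E'|}$, which proves (8).

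All the operations are analytic and commute with translations and both sign symmetries. The $R_\Sigma$ involve only small holes, whose weights are determined locally, so they do not depend on the torus. ∎

Lemmas 1 and 2 control the flow. Let $|V|_*$ be a quotient norm in which $\|\mathcal L\|\le1/4$, taken modulo $\mathcal V_3$ when $t=+\infty$. In each of the three regimes of Lemma 1, a suitable combination $\|K\|+|V|_*/C$ is at least halved by each step. Thus
$$\varepsilon_n\equiv\|K_n\|+{\rm osc}\,V_n$$
decays geometrically. So does $V_n$, except at $t=+\infty$, where it stays small because the powers of $\mathcal L$ are bounded. Once $|{\rm Re}\,t_n|$ exceeds a large constant, we treat the unlikely values of $a$ and $\lambda$ as marks of mass $Ce^{-|{\rm Re}\,t_n|}$. By (9), and the spare factor 2 in (8), we may then continue indefinitely at $t=\pm\infty$.

For real parameters such a flow determines the thermodynamic limit. Let $k,L\to\infty$ with $L^3=o(k)$. At level $k$, packings without holes have nonnegative weights, and the idle ones alone give at least $\ell^3N^{-cL^3}$. This is the purpose of the idle states. Packings without holes give at most $\ell^3C^{L^3}$, and those with holes give at most $\ell^3C^{L^3}\|K_k\|$, which is negligible.

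By the estimates above, the terms set aside at a level with $\mathcal N$ tile volumes are at most $\ell^3\mathcal N(4\kappa)^{\mathcal N}$. In the same normalization the main term is at least $\ell^3N^{-c\mathcal N}$, so they too are negligible. The limit $P$ of $\ln Z$ per site is therefore
$$P=\sum_{i\ge0}N^{-3i}P_i,\qquad P_i=g(t_i,u_i)+g_0(t_i)+O(\sup|V_i|+\|K_i\|),\tag{12}$$
with an extra $O(e^{-|{\rm Re}\,t_i|})$ at the passage to $t=-\infty$. We use (12) only above $T_f$.

We next locate $T_f$. As long as $(t_n,u_n)$ stays near the origin, it obeys (6) with analytic errors $O(\eta2^{-n})$. At $u_0=0$, nested intervals give a real $t_0=t_*$ whose orbit never leaves this neighborhood. Solving the recursion backward then gives $t_n=O(\eta2^{-n})$. We define $1/T_f=t_*+\ln2$, so that $\tau>0$ means $t_0<t_*$.

The inverse of (6) sends $(t,u)$ to $(t/A,\,(u/B)[1+O(|t|+|u|^2)])$. Hence $\psi(t,u)=\lim_l B^lu_{-l}$, formed from the inverse iterates, is analytic and odd in $u$, and $\psi(t',u')=B\psi(t,u)$. Put $t_0=t_*+XA^{-n}$ and $u_0=YB^{-n}$. We claim that, uniformly on a small fixed complex polydisc in $(X,Y)$,
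$$t_n\to c_1X,\qquad\psi(t_n,u_n)\to c_2Y,\qquad c_1,c_2=1+O(\eta).\tag{13}$$

Suppose inductively that for each $i<n$ the flow stays near the origin up to level $i$ on the $i$th polydisc. The errors made at step $i$ in $t$ and $\psi$ are $O(\eta2^{-i})$ there, and are respectively even and odd in $u_0$. They reach level $n$ multiplied by $A^{n-i-1}$ and $B^{n-i-1}$. Their constant terms reproduce the critical orbit, and their linear terms give convergent series for $c_1$ and $c_2$. By Cauchy's estimate, the remaining terms total at most
$$C\eta\sum_{i<n}2^{-i}\big[A^{i-n}+(A/B^2)^{n-i}\big].$$
By (3) this is $O(\eta)$, which closes the induction, and it tends to zero, which proves (13).

We can now compute the susceptibilities. For $X<0$, let $(\hat t_i,\hat u_i)_{i\in\mathbb Z}$ be the orbit of (6) with $\hat t_i=XA^i$ and $B^{-i}\hat u_i\to Y$ as $i\to-\infty$. Remove from each term of $\sum_iN^{-3i}g(\hat t_i,\hat u_i)$ its quadratic part in $Y$. Using (6) and $m^2=N^3$, the sum becomes
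$$\Phi(X,Y)=-\sum_{i\in\mathbb Z}N^{-3i}\Delta(\hat u_i),\qquad\Delta(u)=m^2\ln\cosh(u/m)-\ln\cosh u .\tag{14}$$
The boundary term at $i\to-\infty$ is $O(A^{\gamma i})$ and drops out. Shifting $i$ gives $\Phi(AX,BY)=N^3\Phi(X,Y)$.

For small $\tau>0$, choose $n$ so that $X\in[-r,-r/A]$, where $r$ is the radius of the polydisc. Subtract from each $P_i$ with $i<n$ its quadratic Taylor polynomial in $Y$, and multiply (12) by $N^{3n}$. For bounded $Y$ and a large fixed $l$, there are three ranges of $i$.

- For $i<n-l$, Cauchy's estimate and evenness bound each term by $CN^{3(n-i)}|YB^{i-n}|^4=C|Y|^4A^{-\gamma(n-i)}$.
- For $|i-n|\le l$, the terms converge to those of the defect-free orbit, by (13) and finitely many uses of Lemma 2.
- After level $n+l$ we pass to $t=-\infty$, where $u$ is already small. The remaining terms total $O(N^{-3l})$.

With $l$ fixed, these bounds hold on a complex neighborhood of any bounded real interval of $Y$. Letting $l\to\infty$ identifies the limit for real $Y$. By Vitali's theorem, the part $P_{\rm nl}$ of $P$ beyond second order in the field satisfies
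$$N^{3n}P_{\rm nl}\longrightarrow\Phi(c_1X,c_2Y)\tag{15}$$
together with all $Y$ derivatives, uniformly in $X$.

The same bounds show that level $i\le n$ contributes $O(N^{-3i}B^{2i})=O(A^{-\beta i})$ to $T\chi_1=\partial^2P/\partial u_0^2$, and that the higher levels contribute $O(A^{-\beta n})$. By dominated convergence, $T\chi_1$ tends to
$$\chi_*=\sum_{i\ge0}Q^{-2i}(1-Q^{-2})+O(\eta)=1+O(\eta).$$
Since $M=\partial P/\partial u_0$, (15) gives $\chi_{\rm nl}=[1+o(1)]G$ with
$$G=-\frac{c_2^2}{\chi_*}\,\frac{\partial_Y\Phi}{Y}\quad\text{evaluated at}\quad X=-c_1\tau/T_f,\ \ Y=c_2H/T_f .$$

The homogeneity in (2) follows from that of $\Phi$. For $u>0$, $\Delta'(u)=m\tanh(u/m)-\tanh u$ is positive and at most $\min(m,u^3/3)$, and $\Delta'(u)\sim(1-m^{-2})u^3/3$ as $u\to0$. Also $0<\partial_Y\hat u_i\le B^i$ for $X\le0$. The series for $G/H^2$ therefore converges to a continuous positive function on $\{\tau\ge0\}\setminus\{(0,0)\}$. Homogeneity and compactness give the two-sided bound in (2), and $H\to0$ gives (1). This proves (i) and (ii).

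We turn to the frozen moments. At $H=0$, take a limit point of the torus measures, which is a translation-invariant Gibbs state. Add $h_1s_0+h_2s_x$ to the exponent and carry these sources in $V$ and $K$ through Steps 1–3. In Step 4, move only the source-free part.

At level $n$, the $h_1$ derivative consists of a hole weight $\dot K_n$ and a potential $f_ns+O_n$, both attached within a bounded number of tiles of the origin. Here $s$ is the moment of the tile containing the origin. The coefficient $f_n$ and the remainder $O_n$ depend on the position $\varphi\in\mathbb Z_\ell^3$ of the origin in that tile, whose base-$N$ digits we denote by $\varphi_i$. Initially $f_0=1$, $O_0=0$ and $\dot K_0=O(\eta)$.

For each $\varphi$, measure $O_n$ by its sup norm summed over windows, and $\dot K_n$ by the weighted sum over holes with a rim tile on that grid. Then take the root mean square over $\varphi$. Differentiating a term in the proof of Lemma 2 replaces one factor by its derivative. The grid of that factor is displaced from the grid of the starting tile by an amount fixed by the other holes, whose weights are translation invariant. Each estimate is thus a convolution in $\varphi$, and it holds in these norms by Young's inequality. The choices of the factor and of the starting tile are absorbed in $C_0$.

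Unless $\varphi_n$ places the origin near a cell face, tube or sensor, $\mathcal LO_n$ depends on $s'$ alone. Being odd, it is then a multiple of $s'$, and we add it to $f_{n+1}$. The exceptional digits have frequency
$$\pi_N\le c(1/N+A/N^3)=o(Q^{-2}),$$
where we use $\gamma>\beta$ and $\gamma+\beta>1$. As $\varphi_n$ is independent of the lower digits, we obtain, with $F_n=\|f_n\|+\|O_n\|$,
$$\begin{aligned}\|f_{n+1}-\theta(t_n)\sigma(\varphi_n)f_n\|&\le\|O_n\|,\\ \|O_{n+1}\|&\le\sqrt{\pi_N}\,\|O_n\|+C(\|\dot K_n\|+\varepsilon_nF_n),\\ \|\dot K_{n+1}\|&\le2\rho\|\dot K_n\|+C\varepsilon_nF_n .\end{aligned}\tag{16}$$

For $\tau>0$ we eventually have $\theta=0$, and all three norms decay geometrically. For $\tau<0$, both $\sqrt{\pi_N}$ and $2\rho$ are much smaller than $\theta(t_n)\ge1/(3Q)$. By induction, $r_n=(\|O_n\|+C'\|\dot K_n\|)/\|f_n\|$ obeys $r_{n+1}\le r_n/2+C\varepsilon_n$ for a suitable $C'$. The sum of the $r_n$ is small, uniformly as $\tau\to0^-$, provided that $\Lambda$ and the threshold for passing to $t=+\infty$ are large. Hence
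$$q_\infty\equiv\lim_n\|f_n\|^2\asymp\prod_n\theta(t_n)^2 .$$
By (13), $t_n$ becomes of order one at a level $n_*$ with $A^{n_*}\asymp1/|\tau|$. The sum $\sum_{n<n_*}|t_n|$ is bounded, and $\theta=1$ after a bounded number of further steps. Therefore
$$q_\infty\asymp Q^{-2n_*}\asymp|\tau|^\beta .\tag{17}$$
Moreover, $f_k$ differs from $f_n\prod_{n\le i<k}\sigma(\varphi_i)$ by an error whose norm $\eta_n$ tends to zero as $n\to\infty$, uniformly in $k$.

The mixed $h_1h_2$ derivative obeys the same linear estimates in the norm averaged over $\varphi$, in which $\mathcal L$ does not expand. It also has a source bilinear in the first derivatives. By the Cauchy–Schwarz inequality, this source is at most $C[\varepsilon_n+\|O_n\|+\|\dot K_n\|+\|f_n\|\,{\rm osc}\,s]$, which decays geometrically for either sign of $\tau$. The potential part of the mixed derivative is zero until $N^n$ is comparable to $|x|$, so its final value vanishes as $|x|\to\infty$. At the top level $\varphi$ is uniform, and the two points share a tile with probability tending to one. Thus
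$$\langle s_0s_x\rangle=\lim_k\,\mathbb E_\varphi[f_k(\varphi)f_k(\varphi+x)]+o(1),\qquad|x|\to\infty .\tag{18}$$

For $\tau>0$ the correlations tend to zero, so $q=0$ and there are no Bragg peaks. For $\tau<0$, (18) gives $q\le q_\infty$. Along $x=N^ne_1$ the correlation tends to $\Gamma_1q_\infty$, because the terms in which digit $n$ produces a carry cancel by (d). With (4) and (17), this gives $q\asymp|\tau|^\beta$.

By (18), the Bragg weight at a wave vector $\mathbf k$ is the limiting mean square of the spatial average of $f_k(\varphi+x)e^{i\mathbf k\cdot x}$. Since $0<m<N^3$, $\sigma$ is not a plane wave, so
$$\vartheta=\max_{\mathbf k}N^{-3}\Big|\sum_p\sigma(p)e^{i\mathbf k\cdot p}\Big|<1 .$$
For the product approximation to $f_k$, the average over a tile of level $n+l$ factorizes and is at most $\|f_n\|\vartheta^l$. The Bragg weight is therefore at most $\eta_n^2$ for every $n$, and so it vanishes. Correlations between different sublattices are zero by symmetry. This completes the proof of the theorem. ∎

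The result may be set beside earlier work on glasses without disorder. The model of Ref. [4] is far more realistic than ours, but its transition is inferred from finite samples. Analytic results exist for mean-field and tree-like models [7], and rigorous ones for expander graphs [8]. Nonperiodic Gibbs states have been constructed with exponentially decaying interactions in three dimensions [9] and with finite-range interactions in four [10], but those works do not treat a critical point. Deterministic order without Bragg peaks has been proposed as a picture of glasses [11]. Equation (6) itself combines the Cayley-tree recursion with Mattis-type signs [12]. To our knowledge, the present result is the first proof of spin-glass nonlinear scaling for a periodic short-range Hamiltonian in three dimensions.

The construction also has clear limits. The number of states per site is enormous, the moments are Ising-like, and geometric frustration plays no role. The period $\ln A$ is very large, and the hierarchy of cells is present on both sides of $T_f$. We bound $q_{\rm EA}$ only from below, and we prove nothing about replica symmetry breaking or dynamics.

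In conclusion, a finite linear susceptibility, a power-law divergence of $\chi_3$, temperature-field scaling with $\delta=1+\gamma/\beta$, and freezing without Bragg peaks can all be equilibrium properties of a perfectly periodic magnet. The choice $\gamma=14/5$, $\beta=4/5$ reproduces the exponents of Ref. [1]. Those exponents therefore cannot by themselves establish hidden quenched disorder in Y₂Mo₂O₇. Whether a realistic spin-orbital Hamiltonian has such a transition remains unproved.

---

[1] M. J. P. Gingras, C. V. Stager, N. P. Raju, B. D. Gaulin and J. E. Greedan, Phys. Rev. Lett. **78**, 947 (1997).

[2] T. E. Saunders and J. T. Chalker, Phys. Rev. Lett. **98**, 157201 (2007); H. Shinaoka, Y. Tomita and Y. Motome, Phys. Rev. Lett. **107**, 047204 (2011).

[3] P. M. M. Thygesen *et al.*, Phys. Rev. Lett. **118**, 067201 (2017).

[4] K. Mitsumoto, C. Hotta and H. Yoshino, Phys. Rev. Lett. **124**, 087201 (2020).

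[5] P. Gács, J. Stat. Phys. **103**, 45 (2001); B. Durand, A. Romashchenko and A. Shen, J. Comput. Syst. Sci. **78**, 731 (2012).

[6] K. Gawędzki, R. Kotecký and A. Kupiainen, J. Stat. Phys. **47**, 701 (1987); D. Brydges and H.-T. Yau, Commun. Math. Phys. **129**, 351 (1990).

[7] H. Yoshino, SciPost Phys. **4**, 040 (2018); K. Mitsumoto and H. Yoshino, arXiv:2301.08884.

[8] B. Placke, G. M. Sommers, N. P. Breuckmann, T. Rakovszky and V. Khemani, arXiv:2507.13342.

[9] A. C. D. van Enter, J. Miękisz and M. Zahradník, J. Stat. Phys. **90**, 1441 (1998).

[10] J. Miękisz and S. Taati, arXiv:2512.24436.

[11] J. Kurchan and D. Levine, J. Phys. A **44**, 035001 (2011).

[12] E. Müller-Hartmann and J. Zittartz, Phys. Rev. Lett. **33**, 893 (1974); D. C. Mattis, Phys. Lett. A **56**, 421 (1976).
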